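\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\R{\mathbb R}
\newcommand\Hc{\mathcal H}
\newcommand\Sc{\mathcal S}
\newcommand\ba{\mathbf a}
\newcommand\be{\mathbf e}
\newcommand\di{\partial}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\osc{osc}

\begin{document}
\title[Cantor ends of dimension one half]{The Calabi--Yau problem for minimal surfaces with Cantor ends of dimension one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

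\begin{abstract}
We find in each compact connected Riemann surface a Cantor set of Hausdorff dimension $1/2$ whose complement is conformally equivalent to a complete bounded minimal surface in $\R^3$. This solves a problem of Forstneri\v c, who asked for a Cantor set of zero area. The immersion extends continuously to the Cantor set and can be chosen close to any continuous map. The dimension $1/2$ is the least possible for immersions whose spin structure extends across the Cantor set. Without this condition, and in every $\R^n$, we obtain a positive lower bound on the dimension.
\end{abstract}
\maketitle

\section{Introduction}

A conformal immersion $f$ of a Riemann surface into $\R^n$, $n\ge3$, is minimal precisely when it is harmonic. It is \emph{complete} when it sends every divergent path to a path of infinite length.

The \emph{conformal Calabi--Yau problem} asks which Riemann surfaces admit a bounded immersion with these properties. Following work of Jorge and Xavier \cite{JX}, Nadirashvili \cite{N} showed that the disc does. Alarc\'on and Forstneri\v c proved this for bordered surfaces \cite{AF1}, and for surfaces of finite genus with countably many ends, none of them a point \cite{AF2}. Forstneri\v c \cite{F} then constructed, in any compact Riemann surface, a Cantor set whose complement has this property. Alarc\'on \cite{A} made the immersion proper in a given minimally convex domain; see \cite{CH} for related results on surfaces of mean curvature one. The Cantor sets in \cite{F} have positive area, and \cite[Problem 1.3]{F} asks whether zero area is possible. We know of no earlier answer.

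A \emph{gauge} is a continuous increasing function $h$ on $[0,\infty)$ with $h(0)=0$, and $\Hc^h$ is the associated Hausdorff measure. We consider gauges satisfying
\begin{equation}\label{eq:h}
h(r)=o(\sqrt r)\quad\text{as } r\to0 .
\end{equation}
Our first theorem is a consequence of the approximation result in Theorem \ref{th:approx}.

\begin{theorem}\label{th:main}
Let $M$ be a compact connected Riemann surface and let $h$ satisfy \eqref{eq:h}. There are a Cantor set $C\subset M$ with $\dim_H C=1/2$ and $\Hc^h(C)=0$, and a continuous map $f:M\to\R^3$ which is a complete conformal minimal immersion on $M\setminus C$.

There are also a Cantor set $C$ with $\dim_HC\le1/2$ and $\Hc^h(C)=0$, and a topological embedding $M\to\R^5$ which is a complete conformal minimal embedding on $M\setminus C$.
\end{theorem}

Continuity on $C$ was not obtained in \cite{F}; see Remark 1.2 there. Since $C$ has zero length, Painlev\'e's theorem shows that all bounded holomorphic functions on $M\setminus C$ are constant. So Theorem \ref{th:main}, unlike the results of \cite{F}, has no analogue for holomorphic curves in $\C^n$.

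To state the converse, recall the twofold covering
\[
q(s,t)=\bigl(s^2-t^2,\,-i(s^2+t^2),\,2st\bigr)
\]
of $\mathbf A_*=\{z\in\C^3\setminus\{0\}:z_1^2+z_2^2+z_3^2=0\}$ by $\C^2\setminus\{0\}$, which underlies the spinor representation of minimal surfaces \cite{KS}. We call a conformal minimal immersion $f:M\setminus C\to\R^3$ \emph{untwisted} if each point of $C$ has a coordinate neighbourhood $(U,z)$ such that $2\di f/dz:U\setminus C\to\mathbf A_*$ lifts under $q$. This is a homotopy condition. It says that the spin structure induced by $f$ extends across $C$. The immersion into $\R^3$ that we construct for Theorem \ref{th:main} is untwisted.

\begin{theorem}\label{th:lower}
Let $C$ be a Cantor set in a Riemann surface $M$, and let $f:M\setminus C\to\R^n$ be a complete bounded conformal minimal immersion.
\begin{enumerate}[\rm(a)]
\item If $n=3$ and $f$ is untwisted, then $\Hc^{1/2}(C)>0$.
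\item In all cases $\dim_HC\ge d_n$, where $d_n>0$ depends only on $n$.
\end{enumerate}
\end{theorem}

Thus, for untwisted immersions, $o(\sqrt r)$ cannot be replaced by $O(\sqrt r)$ in \eqref{eq:h}. We also obtain the whole range of dimensions.

\begin{corollary}\label{cor}
A compact connected Riemann surface contains a Cantor set of Hausdorff dimension $d$ whose complement admits an untwisted complete bounded conformal minimal immersion into $\R^3$ if and only if $1/2\le d\le2$.
\end{corollary}

\begin{remark}
Any surface with a nonconstant bounded harmonic function admits a complete nonflat conformal minimal immersion into a slab \cite{AFeL}. By part (b), this does not suffice for a bounded one, since there are Cantor sets of dimension zero with positive capacity near each of their points.

Dimension above $1/2$ does not suffice either. Let $C\subset\R$ be a compact set of zero length, for instance the middle thirds set, and let $f$ be bounded, conformal and harmonic on $\mathbb{CP}^1\setminus C$. Then $f(z)-f(\bar z)$ has boundary value zero almost everywhere on $\R$, so it vanishes identically. Hence $f_y=0$ on $\R\setminus C$. By conformality $\di f=0$ there, so $f$ is constant.
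\end{remark}

The new ingredient in the construction is Lemma \ref{lem:fold}, which folds a minimal surface along a hyperplane. The crease is replaced by a row of about $k$ catenoidal necks, much as in the Jorge--Meeks surfaces \cite{JM} with many ends. Each neck requires a hole of radius about $k^{-2}$ in the Riemann surface, and this accounts for the exponent $1/2$.

Our proof gives no explicit value of $d_n$, and we have not been able to settle the following question.

\begin{problem}
Does Theorem \ref{th:lower} (b) hold with $d_n=1/2$?
\end{problem}

\section{Tools used in the proof}

Write $\phi=2\di f$, so that $df=\Re\phi$. The map $f$ is a conformal minimal immersion if and only if $\phi$ is holomorphic, has no zeros, and satisfies $\phi\cdot\phi=0$, where the dot is the complex bilinear product. We call $f$ \emph{full} if $\phi_1,\dots,\phi_n$ are linearly independent over $\C$. Unless a smoothness class is specified, an immersion of a compact set is defined on a neighbourhood of it.

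Every Riemann surface carries a \emph{spin bundle} $\Sc$, that is, a square root of the canonical bundle. For $n=3$ we say that $f$ has \emph{type $\Sc$} if $\phi=q(\sigma)$ for a continuous section $\sigma$ of $\Sc\oplus\Sc$ over the domain of $f$. Since $q$ is a covering, this property is invariant under homotopies of $\phi$ and can be tested on a deformation retract. For full $f$ on a connected domain, it holds if and only if $\phi_1+i\phi_2$ is the square of a holomorphic section of $\Sc$.

An \emph{admissible set} $S=K\cup E$ consists of a finite disjoint union $K$ of compact domains with piecewise smooth boundaries, together with finitely many disjoint smooth arcs which meet $K$ only at their endpoints and transversely. A \emph{generalized conformal minimal immersion} on $S$ is a pair $(f,\phi)$. Here $f$ is a $\mathscr C^1$ map, harmonic on $\mathring K$, and $\phi$ is a continuous nowhere zero $(1,0)$-form along $S$ with $\phi\cdot\phi=0$, such that $\phi=2\di f$ on $K$ and $\Re\phi=df$ along the arcs.

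\begin{proposition}\label{prop:arcs}
Let $f:K\to\R^n$ be a conformal minimal immersion. Suppose that both endpoints of each arc $\gamma\subset E$ lie in $K$ and are mapped into a connected open set $\Omega_\gamma$. Then $f$ extends to a generalized conformal minimal immersion on $S$ with $f(\gamma)\subset\Omega_\gamma$. If $n=3$ and $f|_K$ has type $\Sc$, the extension can be chosen of type $\Sc$.
\end{proposition}

\begin{proof}
The first assertion is \cite[Proposition 2.4]{F}. For the second, fix $\sigma$ over $K$. Along an arc we have $\phi(\dot\gamma)=v_1-iv_2$, where $v_1=(f\circ\gamma)'$, $v_2\perp v_1$ and $|v_2|=|v_1|$. Letting $v_2$ make one additional turn about $v_1$ leaves $f$ unchanged. It changes the path in $\mathbf A_*\cong SO(3)\times\R$ by the generator of the fundamental group, and hence changes the sign of the endpoint of its lift. So $\sigma$ extends over $\gamma$ for one of the two choices.
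\end{proof}

The next two results are \cite[Theorem 3.6.1]{AFL} and \cite[Lemma 4.1]{ADFL}, in the form given in \cite[Theorem 2.5 and Lemma 2.7]{F}.

\begin{theorem}\label{th:Merg}
Let $S$ be an admissible set in an open Riemann surface $R$ such that $R\setminus S$ has no relatively compact component. For every generalized conformal minimal immersion $(f,\phi)$ on $S$ there are conformal minimal immersions $\tilde f:R\to\R^n$ with $(\tilde f,2\di\tilde f)$ arbitrarily close to $(f,\phi)$ on $S$. They can be chosen injective if $n\ge5$.
\end{theorem}

\begin{lemma}\label{lem:RH}
Let $X$ be a compact bordered Riemann surface, $p_0\in\mathring X$ and $t>0$. Every conformal minimal immersion $X\to\R^n$ of class $\mathscr C^1$ is a uniform limit of such immersions $\tilde f$ for which the induced distance $\dist_{\tilde f}(p_0,bX)$ exceeds $t$.
\end{lemma}

We shall correct periods by an explicit formula. It is an instance of the algebraic solution of underdetermined linear differential equations, an idea of Nash and Gromov \cite[2.3.8]{G}. Fix a holomorphic $1$-form $\theta$ without zeros on a connected open Riemann surface, and put $F'=dF/\theta$. For a meromorphic $\C^n$-valued form $\psi=\Psi\theta$, let
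\[
W(\psi)=\det\bigl(\Psi,\Psi',\dots,\Psi^{(n-1)}\bigr).
\]
This vanishes identically if and only if the components of $\psi$ are linearly dependent.

\begin{lemma}\label{lem:alg}
Suppose that $W(\psi)\not\equiv0$. Given a meromorphic $\C^n$-valued form $\rho$, write $\rho/\theta=\sum_{l<n}c_l\Psi^{(l)}$ by Cramer's rule. Then $\rho=\nu\psi+dG$, where
\[
\nu=\sum_{l<n}(-1)^lc_l^{(l)},\qquad G=\sum_{j<l<n}(-1)^jc_l^{(j)}\Psi^{(l-1-j)}.
\]
\end{lemma}

\begin{proof}
The sum for $G'$ telescopes to $\sum_l\bigl(c_l\Psi^{(l)}-(-1)^lc_l^{(l)}\Psi\bigr)$.
\end{proof}

The content $\Hc^h_\infty(E)$ is the infimum of $\sum h(r_j)$ over coverings of $E$ by open discs of radii $r_j$. The last tool is a case of a theorem of Azarin \cite{Az}. We include a proof.

\begin{lemma}\label{lem:Az}
Let $H_k$ be holomorphic on an open set $U\subset\C$. Assume that the functions $s_k=k^{-1}\log|H_k|$ are locally uniformly bounded above and converge almost everywhere to a continuous function $s$. Then for every compact $K\subset U$ and $\gamma>0$,
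\[
\Hc^{1/2}_\infty\bigl(K\cap\{s_k\le s-\gamma\}\bigr)\to0 .
\]
\end{lemma}

\begin{proof}
By compactness of subharmonic functions, $s_k\to s$ in $L^1_{\rm loc}$, so the Riesz measures $\lambda_k$ of $s_k$ are locally bounded. Suppose the assertion fails. By Frostman's lemma, a subsequence of the sets in question carry probability measures $\mu_k$ which give mass $O(\sqrt r)$ to discs of radius $r$, uniformly in $k$. Let $s_k^t(z)$ be the mean of $s_k$ over the disc $D(z,t)$. Jensen's formula gives
\[
\int(s_k^t-s_k)\,d\mu_k\le\iint\log^+\frac t{|z-\zeta|}\,d\mu_k(z)\,d\lambda_k(\zeta)=O(\sqrt t).
\]
Hence $\gamma\le\sup_K|s-s_k^t|+O(\sqrt t)$. Letting $k\to\infty$ and then $t\to0$ gives a contradiction.
\end{proof}

\section{Folding a minimal surface}

Fix a gauge satisfying \eqref{eq:h}. For every $\epsilon>0$ we have $h(r)\le\epsilon\sqrt r+c_\epsilon r$ on $[0,1]$ for some $c_\epsilon\ge1$. Replacing $h$ by the infimum of these majorants, we assume that $h$ is concave, hence subadditive, and that $h(r)\ge r$.

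Let $T$ be a closed curvilinear triangle in a coordinate chart of a Riemann surface. A connected compact domain $X$ with smooth nonempty boundary is \emph{adapted} to $T$ if $T\setminus X$ consists of finitely many round discs, the \emph{holes}, whose closures are disjoint and lie in $\mathring T$. We set $|X|_T=\sum h(r_j)$, where the $r_j$ are their radii. Small sets can be absorbed into the holes:

\smallskip\noindent
$(*)$ \emph{Given a compact set $L\subset\mathring T$ and $\epsilon>0$, every compact $E\subset L$ with sufficiently small $\Hc^h_\infty(E)$ misses an adapted domain $X'\subset X$ with $X'\setminus T=X\setminus T$ and $|X'|_T<|X|_T+\epsilon$.}
\smallskip

Indeed, add to the holes a finite covering of $E$ by discs with small $\sum h(r_j)$, hence small $\sum r_j$. As long as two discs have intersecting closures, replace them by a disc containing both whose radius is at most the sum of their radii. Each old hole grows only slightly, and the bound follows from subadditivity.

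\begin{lemma}\label{lem:fold}
Let $X$ be adapted to $T$, and let $f:X\to\R^n$ be a full conformal minimal immersion with $f_n<0$ on $bT$. Define
\[
\hat f=(f_1,\dots,f_{n-1},-|f_n|)\ \text{ on } X\cap T,\qquad \hat f=f\ \text{ on } X\setminus T.
\]
For every $\epsilon>0$ there are an adapted domain $X'\subset X$, with $X'\setminus T=X\setminus T$ and $|X'|_T<|X|_T+\epsilon$, and a full conformal minimal immersion $\tilde f:X'\to\R^n$ with $|\tilde f-\hat f|<\epsilon$. If $n=3$ and $f$ has type $\Sc$, then so does $\tilde f$.
\end{lemma}

\begin{proof}
\emph{Step 1: preparation.} Choose a connected smoothly bounded neighbourhood $R$ of $X$, relatively compact in an open Riemann surface on which $f$ is defined. Put $W=W(\phi)\not\equiv0$.

All systems of periods on $R$ are realized by holomorphic forms $\rho$ near $\overline R$ \cite{BS}. By subtracting exact forms, we can make $\rho$ vanish to high order at the zeros of $W$ in $\overline R$, and we can let it depend linearly on its periods. If these are small and purely imaginary, Lemma \ref{lem:alg} gives a small holomorphic function $\nu$ with $(1+\nu)\phi=\phi+\rho-dG$. The real part of this form integrates to a conformal minimal immersion close to $f$. We may therefore assume that the periods of $\phi_n$ lie in $2\pi i\mathbb Q$. Let $w$ be a multivalued primitive of $\phi_n$ with $\Re w=f_n$. From now on $k\to\infty$ through those integers for which $e^{kw}$ is single valued on $R$.

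Set
\[
\ba=\tfrac12(1,i,0,\dots,0),\qquad \be=(0,\dots,0,1),\qquad \beta=2\ba\cdot\phi=\phi_1+i\phi_2 .
\]
The zeros of $\beta$, $\phi_n$ and $W$ in $\overline R$ form a finite set $\Lambda$. Using $(*)$ and shrinking $R$, we arrange that $\Lambda\cap\mathring T=\varnothing$.

Choose $\delta>0$ and a smooth function $0\le\chi\le1$, supported in $\mathring T$ and equal to $1$ near the closures of the holes, such that $f_n<-2\delta$ on $T\cap\{\chi\ne1\}$. Let $V\Subset\mathring T$ be an open neighbourhood of $\supp\chi$, and put
\[
U_2=R\cap V,\qquad U_1=(R\setminus\supp\chi)\cup\bigl(U_2\cap\{f_n<-\delta\}\bigr),\qquad K=X\cap\supp\chi .
\]
Then $K\subset U_2$ and $\overline{X\setminus K}\subset U_1$. We call a sequence of functions \emph{negligible} if, for some $c>0$, it is $O(e^{-ck})$ on every compact set.

\smallskip
\emph{Step 2: an approximate solution of a Riccati equation.} We seek a meromorphic function $y$ which nearly solves $dy=ky(\phi_n-y\beta)$.

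The function $b=\beta/\phi_n$ is holomorphic and has no zeros near $\overline U_2$, where $w$ is a local coordinate. Cauchy's estimates give $|\di_w^lb|=O(A^l\,l!)$ on $U_2$ for a constant $A$. Put
\[
m=\Bigl\lfloor\frac k{2A}\Bigr\rfloor,\qquad b_k=\sum_{l=0}^{m-1}(-k)^{-l}\di_w^lb,\qquad Z=e^{kw}b_k .
\]
For $1\le l\le m$ we have $A^l\,l!\,k^{-l}\le2^{1-l}A/k$. Hence $b_k=b+O(1/k)$, and telescoping gives
\begin{equation}\label{eq:dZ}
dZ=k(1+\xi)e^{kw}\beta,\qquad\text{where } \xi=-(-k)^{-m}\di_w^mb/b \text{ is negligible.}
\end{equation}

The form $-Z\bar\di\chi/(1+\chi Z)$ is $O(e^{-k\delta})$ and is supported in a fixed compact subset of $R\setminus\Lambda$. Divide it by a fixed holomorphic function whose only zeros are zeros of high order at the points of $\Lambda$, apply a Cauchy operator \cite{BS}, and multiply back. We obtain a negligible function $v$, vanishing to high order on $\Lambda$, such that $Y=(1+\chi Z)e^v$ is holomorphic on $R$. Thus
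\[
Y=e^{v_1}\ \text{ on } U_1,\qquad Y=(1+Z)e^{v_2}\ \text{ on } U_2,
\]
where $v_1,v_2$ are holomorphic and negligible, and $v_1=v$ near $\Lambda$. Define on $R$
\begin{align*}
y&=\frac{dY}{kY\beta},& \psi&=\phi-2y\beta\,\be+4y(\phi_n-y\beta)\,\ba,\\
\omega&=4y(\phi_n-y\beta)-\frac4k\,dy,& g&=f-\frac2k\log|Y|\,\be+\frac4k\Re(y\ba).
\end{align*}
Since $\ba\cdot\ba=\ba\cdot\be=0$, we have
\begin{equation}\label{eq:id}
\psi\cdot\psi=0,\qquad 2\ba\cdot\psi=\beta,\qquad 2\di g=\psi-\omega\ba .
\end{equation}

On $U_1$, the quantities $y$, $\omega$ and $\psi-\phi$ are holomorphic and negligible, and they vanish to high order on $\Lambda$. On $U_2$ set
\[
\tau=\frac Z{1+Z},\qquad y_0=\frac{e^{kw}}{1+Z}=\frac\tau{b_k}.
\]
By \eqref{eq:dZ},
\[
y=(1+\xi)y_0+\frac{dv_2}{k\beta},\qquad dy_0=ky_0\bigl(\phi_n-(1+\xi)y_0\beta\bigr).
\]
Moreover, $\tau'=\tau(1-\tau)Z'/Z$, where $Z'/Z$ is holomorphic and $O(k)$. Consequently $\psi/\theta$, $\omega/\theta$ and their derivatives up to any fixed order are polynomials in $\tau$ of bounded degree, with coefficients holomorphic on $U_2$. For $\psi$ these coefficients grow at most like a power of $k$ on compact sets. For $\omega$ they are negligible.

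\smallskip
\emph{Step 3: removing the necks.} Fix a small $\eta>0$ and let $E_1=K\cap\{|\tau|\ge\eta k\}$. Since $1+Z=1/(1-\tau)$, we have $|1+Z|\le2/(\eta k)$ on $E_1$ for large $k$. Cover $K$ by finitely many fixed discs near whose closures $w$ is a coordinate. On each of them $Z=e^{kw_k}$, where the coordinates $w_k=w+k^{-1}\log b_k$ converge to $w$. At a point of $E_1$, the value of $w_k$ is within $O(k^{-2})$ of an odd multiple of $\pi i/k$. Hence $E_1$ is covered by $O(k)$ discs of radius $O(k^{-2})$, and \eqref{eq:h} gives
\[
\Hc^h_\infty(E_1)\to0 .
\]
On $K\setminus E_1$ we have
\[
\frac{\max(1,|Z|)}{1+\eta k}\le|1+Z|\le2\max(1,|Z|).
\]
So $k^{-1}\log|Y|-f_n^+\to0$ uniformly on this set, where $f_n^+=\max(f_n,0)$. Also $|y|/k\le\eta\sup_K|1/b|+o(1)$ there. On $X\setminus K$ we have $g\to f=\hat f$. As $f_n-2f_n^+=-|f_n|$, we can fix $\eta$ so that
\begin{equation}\label{eq:g}
|g-\hat f|<\epsilon/2\quad\text{on } X\setminus E_1\text{ for all large } k.
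\end{equation}

\smallskip
\emph{Step 4: correcting the error.} On $U_2$, the Wronskian $W_k=W(\psi)$ is a polynomial in $\tau$ whose degree is at most a fixed number $N$. Thus $H_k=(1+Z)^NW_k$ is holomorphic, and $k^{-1}\log|H_k|$ is locally uniformly bounded above. On $\{f_n<0\}$ we have $\tau\to0$ and $\psi\to\phi$ locally uniformly. On $\{f_n>0\}$ we have $\tau\to1$ and $\psi\to\phi-2\phi_n\be$. In both cases $W_k\to\pm W\ne0$, so $k^{-1}\log|H_k|\to Nf_n^+$ almost everywhere. Given $\gamma>0$, Lemma \ref{lem:Az} yields compact sets $E_2\subset K$ with $\Hc^h_\infty(E_2)\to0$ such that, for large $k$,
\[
|W_k|\ge e^{-2\gamma k}\quad\text{on } K\setminus E_2 .
\]

Use Lemma \ref{lem:alg} to write $\omega\ba=\nu\psi+dG$ on $R$. The functions $W_k^n\nu$ and $W_k^nG$ are linear in $\omega/\theta$ and its derivatives, with coefficients which are polynomials in $\psi/\theta$ and its derivatives. By Step 2 they are $O(e^{-ck})$ on $K\setminus E_1$, where $c>0$ does not depend on $\gamma$. Taking $\gamma<c/2n$, we find that $\nu,G\to0$ uniformly on $K\setminus(E_1\cup E_2)$.

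The same holds on $\overline{X\setminus K}\subset U_1$. Indeed, $W_k-W$ and the numerators in Cramer's rule are negligible on $U_1$ and vanish to high order on $\Lambda$. Their quotients by $W$ are therefore holomorphic and negligible. In particular $W_k/W\to1$.

For large $k$, use $(*)$ to choose $X'\subset X\setminus(E_1\cup E_2)$, and set $\tilde f=g+\Re G$. Then $|\tilde f-\hat f|<\epsilon$ on $X'$ by \eqref{eq:g}, and \eqref{eq:id} gives
\[
2\di\tilde f=(1-\nu)\psi .
\]
This form is holomorphic and null on $X'$. It has no zeros, because $2\ba\cdot\psi=\beta\ne0$ on $K$ and $\psi\to\phi$ on $X\setminus K$. Since $W_k\not\equiv0$, the immersion $\tilde f$ is full. Finally, $\beta$ has been replaced by $(1-\nu)\beta$, and $1-\nu$ has a holomorphic square root. So the type is preserved.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We prove the following more general result, in which the surface may be open and of any topology.

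\begin{theorem}\label{th:approx}
Let $M$ be a connected Riemann surface and $X_0\subsetneq M$ a smoothly bounded compact domain, possibly empty. Let $u:M\to\R^n$, $n\ge3$, be a continuous map which is a conformal minimal immersion near $X_0$. Given $\epsilon>0$ and a gauge $h$ satisfying \eqref{eq:h}, there are a closed totally disconnected set $C\subset M\setminus X_0$ without isolated points and a continuous map $f:M\to\R^n$ such that
\begin{enumerate}[\rm(i)]
\item $\Hc^h(C)=0$,
\item $|f-u|<\epsilon$ on $M$, and
\item $f$ is a complete conformal minimal immersion on $M\setminus C$.
\end{enumerate}
If $n\ge5$, then $f$ can be chosen injective on $M$. If $n=3$ and $X_0=\varnothing$, then $f|_{M\setminus C}$ can be chosen of type $\Sc$ for any spin bundle $\Sc$ on $M$.
\end{theorem}

Fix a Riemannian metric on $M$. The next lemma provides the inductive step. As in \cite{F}, we first extend the immersion along a net of arcs. We then fill in the cells of the net by folding.

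\begin{lemma}\label{lem:step}
Let $X_0$ and $u$ be as above, and let $N\subset M$ be a connected smoothly bounded compact domain, possibly all of $M$, with $X_0\subset\mathring N$. Given $\epsilon>0$, there are a finite nonempty family of disjoint smoothly bounded closed discs $\Delta_j\subset\mathring N\setminus X_0$ with $\sum h(\diam\Delta_j)<\epsilon$, and a conformal minimal immersion $f$ of $X=N\setminus\bigcup\mathring\Delta_j$ with $|f-u|<\epsilon$. If $n=3$ and $u$ has type $\Sc$ near $X_0$, then $f$ can be chosen of type $\Sc$.
\end{lemma}

\begin{proof}
Triangulate $N\setminus\mathring X_0$ so finely that some vertex lies outside $X_0$, each triangle $T$ lies in a chart, and $u(T)$ lies in an open coordinate cube $Q_T$ of diameter less than $\epsilon$. Let $K$ be the union of $X_0$ and small discs around the vertices. Together with the edges it forms an admissible set $S$.

Put $f=u$ on $X_0$ and on the discs meeting $X_0$. On each remaining disc let $f$ be a full conformal minimal immersion with image close to the value of $u$ at the vertex. For instance, scale and translate the one given by
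\[
\phi_1+i\phi_2=dz,\qquad \phi_1-i\phi_2=-\sum_{l=3}^nz^{2l-4}dz,\qquad \phi_l=z^{l-2}dz\quad(l\ge3).
\]
By Proposition \ref{prop:arcs}, extend $f$ to $S$, with the required type, so that $f(bT)\subset Q_T$ for all $T$.

Remove from a collar neighbourhood of $N$ one point of $T\setminus S$ for each $T$. The resulting open surface deformation retracts onto $S$, and we apply Theorem \ref{th:Merg} on it. Deleting from $N$ very small round discs around the punctures, we obtain a domain $X$, adapted to all triangles, and a full conformal minimal immersion $f:X\to\R^n$. It has the required type, it is close to $u$ on $X_0$, and $f(bT)\subset Q_T$. The numbers $|X|_T$ are as small as we wish, but the sets $f(X\cap T)$ may be large.

For each $T$ choose a closed box $\prod[a_l,b_l]\subset Q_T$ containing $f(bT)$ in its interior. The folds
\[
x_l\mapsto\min(x_l,2b_l-x_l),\qquad x_l\mapsto\max(x_l,2a_l-x_l)
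\]
are $1$-Lipschitz maps of $\R^n$ which fix the box. A finite composition of them takes the bounded set $f(X\cap T)$ into the box. Up to an orientation preserving rigid motion, each fold is the one in Lemma \ref{lem:fold}. Apply that lemma successively to all these folds, for all triangles. The number of applications is fixed in advance and the errors at most add up. If they are small enough, $f(bT)$ stays in the interior of its box throughout, so the lemma remains applicable. In the end $f(X\cap T)\subset Q_T$ for all $T$, $|f-u|<\epsilon$ on $X_0$, and the numbers $|X|_T$ are still as small as we wish. Since $h$ is concave and only finitely many charts are involved, $\sum h(\diam\Delta_j)$ is bounded by a fixed multiple of $\sum_T|X|_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:approx}]
Exhaust $M$ by connected smoothly bounded compact domains $N_j$ with $X_0\subset\mathring N_1$ and $N_j\subset\mathring N_{j+1}$. If $M$ is compact, take $N_j=M$. Starting from $f^0=u$, we construct domains $X_j$, a point $p_0\in\mathring X_1$, and continuous maps $f^j:M\to\R^n$ with the following properties.
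\begin{enumerate}[\rm(a)]
\item $X_{j-1}\subset\mathring X_j$, and $N_j\setminus X_j$ is a finite union of discs $\Delta$ with $\sum h(\diam\Delta)<1/j$.
\item $f^j$ is a conformal minimal immersion near $X_j$, of type $\Sc$ if this is required, and $\dist_{f^j}(p_0,bX_j)>j$.
\item $|f^j-f^{j-1}|<\epsilon_j$ on $M$, where $\epsilon_j>0$ can be prescribed once $f^{j-1}$ is known.
\item If $n\ge5$, then $f^j$ is injective on $N_j$.
\end{enumerate}
To do so, apply Lemma \ref{lem:step} to $f^{j-1}$, $X_{j-1}$ and $N_j$. Then apply Lemma \ref{lem:RH} on the resulting domain $X_j$, and Theorem \ref{th:Merg} on a collar neighbourhood of it. Uniform approximation of harmonic maps implies $\mathscr C^1$ approximation on interior compact sets, so the type is preserved. Patch the result with $f^{j-1}$ outside $X_j$ by a cutoff function. If $n\ge5$, the map can be taken to be an embedding near $X_j$, and Whitney's general position theorem, applied relative to a neighbourhood of $X_j$, gives (d).

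Choose $\epsilon_1<\epsilon/2$ and $\epsilon_{j+1}<\epsilon_j/2$. Take $\epsilon_{j+1}$ so small that any map within $2\epsilon_{j+1}$ of $f^j$ which is harmonic on $\mathring X_j$ is an immersion on $X_{j-1}$ and gives length at least $j-1$ to all paths from $p_0$ to $bX_j$. If $n\ge5$, require also that it separates points of $N_j$ at distance at least $1/j$.

Set $f=\lim f^j$ and $C=M\setminus\bigcup X_j$. Then (ii), (iii) and the last two assertions of the theorem hold. By (a), $C$ is closed and $\Hc^h(C)=0$. In particular, $C$ has zero length and is totally disconnected. At an isolated point of $C$ the map $f$ would extend harmonically, which contradicts completeness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{cor}]
Add $\sqrt r/\log(e+1/r)$ to $h$, so that $\Hc^h(C)=0$ implies $\dim_HC\le1/2$. Apply Theorem \ref{th:approx} with $X_0=\varnothing$, any $u$, and $n=3$ or $n=5$. As $M$ is compact, $C$ is nonempty and hence is a Cantor set. An immersion of type $\Sc$ is untwisted, so for $n=3$ we get $\dim_HC=1/2$ from Theorem \ref{th:lower} (a), which is proved independently below.

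The same result gives necessity in the corollary. For sufficiency, choose a Cantor set $L\subset M$ of dimension $d$. Apply Theorem \ref{th:approx} on $M\setminus L$, with $u=0$ and a spin bundle restricted from $M$. The compact set $C\cup L$ has Hausdorff dimension $d$. It is totally disconnected, being a countable union of totally disconnected compact sets. It has no isolated points because $f$ is bounded and complete.
\end{proof}

\section{Proof of Theorem \ref{th:lower}}

Each point of a Cantor set $C$ has arbitrarily small neighbourhoods $U$ with $C\cap U$ compact. If $f$ extends harmonically to such a set $U$, it is not complete. So it suffices to prove the following removability theorem.

\begin{theorem}\label{th:rem}
For every $n\ge3$ there is a number $d_n>0$ with the following property. Let $K$ be a compact subset of an open set $U\subset\C$, and let $f:U\setminus K\to\R^n$ be a bounded harmonic map with $\di f\cdot\di f=0$. Then $f$ extends harmonically to $U$ in each of these cases:
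\begin{enumerate}[\rm(a)]
\item $\Hc^{1/2}(K)=0$, $n=3$, and $2\di f=q(\sigma)dz$ with $\sigma:U\setminus K\to\C^2$ holomorphic;
\item $\Hc^{d_n}(K)=0$.
\end{enumerate}
\end{theorem}

We assume that $|f|\le1$. Discs in this section are open, $\D$ is the unit disc, $r(B)$ is the radius of $B$, and $tB$ is the concentric disc of radius $t\,r(B)$. The sign $\lesssim$ denotes inequality up to an absolute constant.

\begin{proof}[Proof of (a)]
Fix a smoothly bounded open set $U'\Subset U$ and $t_0>0$ such that $U'$ contains the $20t_0$-neighbourhood of $K$. Cover $K$ by finitely many discs $D_j$ which meet $K$, with radii $r_j$ and with $\sum\sqrt{r_j}<\sqrt{t_0}/2$ as small as desired. We may assume that
\begin{equation}\label{eq:pack}
\sum_{D_j\subset B}\sqrt{r_j}\le\sqrt{r(B)}\quad\text{for every disc } B.
\end{equation}
Indeed, if this fails for some $B$, replacing these $D_j$ by $B$ reduces both the sum and the number of discs. By \eqref{eq:pack} the $D_j$ are disjoint. Choose smooth functions $0\le\varphi_j\le1$, equal to $0$ on $D_j$ and to $1$ off $2D_j$, with $|\nabla\varphi_j|\lesssim1/r_j$. Put $G=\bigcup D_j$. Let $\rho=|\sigma|$ on $U'\setminus G$ and $\rho=0$ elsewhere, and set
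\[
A=\sup_{r(B)\le t_0}r(B)^{-3/2}\int_B\rho<\infty .
\]

We claim that $A$ is bounded independently of the covering. Granting this, the function $\Phi=\prod\varphi_j$ satisfies
\[
\int_{U'}|\bar\di(\Phi\sigma)|\lesssim\sum_j\frac1{r_j}\int_{2D_j}\rho\lesssim A\sum_j\sqrt{r_j}\longrightarrow0 .
\]
By the Cauchy--Pompeiu formula, $\sigma$ equals on $U'\setminus K$ its Cauchy integral over $bU'$. So $\sigma$ extends holomorphically. Since $K$ separates no disc, $f$ extends as well.

To prove the claim, we need only consider discs within distance $t_0$ of $K$, since $\rho$ is uniformly bounded on the others. The problem is invariant under $\sigma(z)\mapsto\sqrt t\,\sigma(z_0+tz)$, so we take the disc to be $\D$. Fix a small $\epsilon>0$ and cover $\D$ by those discs $B$ of radius $\epsilon$, centred on $\epsilon\mathbb Z^2$, which meet it. Let $J(B)=\{j:D_j\cap4B\ne\varnothing\}$, and call $B$ \emph{good} if $\sum_{J(B)}r_j\le\epsilon/10$.

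Discs contained in $G$ contribute nothing to $\int_\D\rho$. If $B$ is neither good nor contained in $G$, then $bG\cap6B$ has length $\gtrsim\epsilon$. By \eqref{eq:pack} and disjointness, $bG\cap2\D$ has length $\lesssim1$. So there are $\lesssim1/\epsilon$ such discs, and together they contribute $\lesssim A\sqrt\epsilon$.

For a good disc $B$ and any $\eta>0$ we shall show that
\begin{equation}\label{eq:good}
\int_B\rho\le\eta\int_{4B}\rho+c_\eta\Bigl(\epsilon^{3/2}+\epsilon A\sum_{J(B)}\sqrt{r_j}\Bigr),
\end{equation}
where $c_\eta$ depends only on $\eta$. Rescale so that $B$ is the unit disc, and put $m=A\sum_{J(B)}\sqrt{r_j}$. On $4B$, the map $s=\sigma\prod_{J(B)}\varphi_j$ satisfies
\[
|s|\le\rho,\qquad \int_{4B}(\rho-|s|)\lesssim m,\qquad \int_{4B}|\bar\di s|\lesssim m.
\]
Write $s=s_0+s_1$, where $s_0$ is holomorphic on $4B$ and $s_1$ is the Cauchy transform of $\bar\di s|_{4B}$. The $L^2$ norm of $1/(z-\zeta)$ on the circle $|z|=t\in[2,3]$ is $\lesssim\bigl|t-|\zeta|\bigr|^{-1/2}$. Hence
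\[
\int_{4B}|s_1|\lesssim m,\qquad \int_2^3\|s_1\|_{L^2(|z|=t)}\,dt\lesssim m.
\]
Since $B$ is good, one of these circles misses all $2D_j$ with $j\in J(B)$ and has $\|s_1\|_{L^2}\lesssim m$. On it $\sigma=s_0+s_1$ and $|s_0|\lesssim a:=\int_{4B}|s_0|$. Comparing with $f$, we see that the harmonic map $\Re\int q(s_0)dz$ has oscillation $\lesssim1+m(a+m)$ on this circle. As $|q(s_0)|=\sqrt2|s_0|^2$, the interior gradient estimate gives
\[
\sup_B|s_0|\lesssim1+m+\sqrt{ma}.
\]
Together with $a\lesssim m+\int_{4B}\rho$, this proves \eqref{eq:good}.

The discs $4B$ have bounded overlap, and each $j$ belongs to $J(B)$ for boundedly many good $B$. Summing \eqref{eq:good} and using \eqref{eq:pack}, we obtain
\[
\int_\D\rho\lesssim(\eta+\sqrt\epsilon+c_\eta\epsilon)A+c_\eta\epsilon^{-1/2}.
\]
Choosing first $\eta$ and then $\epsilon$ small gives $A\le A/2+\text{const}$. This proves the claim.
\end{proof}

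For part (b), let $\osc(f,B)$ be the minimum over $c\in\R^n$ of the mean of $|f-c|$ on $B$. We use a standard localization. Suppose that $f\in L^1_{\rm loc}(\C)$ is harmonic on $B_0\setminus K$, and that finitely many discs $B_i$ of radius at most $1$ meet the disc $B_0$ and cover $K\cap B_0$. By Harvey and Polking \cite[Lemma 3.1]{HP}, applied to dyadic squares covering the $B_i$, there are $\varphi_i\in\mathscr C^\infty_c(2B_i)$ with $\sum\varphi_i=1$ on $\bigcup B_i$ and $|\nabla^l\varphi_i|\lesssim r(B_i)^{-l}$ for $l\le2$. Let $g=\frac1{2\pi}\log|z|*\sum\varphi_i\Delta f$. Then $f-g$ is harmonic on $B_0$. The identity
\[
\varphi\Delta f=\Delta\bigl(\varphi(f-c)\bigr)-2\,\mathrm{div}\bigl((f-c)\nabla\varphi\bigr)+(f-c)\Delta\varphi
\]
gives, with a constant depending only on $B_0$,
\begin{equation}\label{eq:loc}
\int_{B_0}|g|+\int_{B_0\setminus\bigcup4B_i}|\nabla g|\le\text{const}\cdot\sum_i\osc(f,2B_i).
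\end{equation}
In particular, $f$ extends harmonically if $\Hc^{1/2}(K)=0$ and $\osc(f,B)=O(\sqrt{r(B)})$ uniformly in $B$.

\begin{proof}[Proof of (b)]
Suppose that for every integer $k\ge2$ there is a pair $(f,K)$ with $\Hc^{1/(2k)}(K)=0$ for which $f$ does not extend. We rescale these maps and pass to a limit.

Fix $k$. After multiplication by a cutoff function equal to $1$ near $K$, the map $f$ is smooth on $\C\setminus K$ and has compact support. For a finite covering of $K$ by discs $D_j=D(z_j,r_j)$, put
\begin{gather*}
m(B)=\Bigl(\sum_{D_j\cap B\ne\varnothing}r_j^{1/(2k)}\Bigr)^k,\qquad
\Theta(B)=\sup_{B'\supset B}\max\Bigl\{1,\frac{m(B')}{r(B')}\Bigr\},\\
A=\sup_B\frac{\osc(f,B)}{\sqrt{r(B)}\,\Theta(B)}.
\end{gather*}
The number $A$ is finite, since the denominator is at least $r_j^{1/4}$ if $B$ meets $D_j$, and $\nabla f$ is bounded outside the covering. As $\sum r_j^{1/(2k)}\to0$ we have $\Theta(B)\to1$ for each $B$. Hence $A\to\infty$, for otherwise $f$ would extend by \eqref{eq:loc}.

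Choose a covering with $A$ very large and a disc $B_*$ on which the ratio is at least $A/2$. Write $r_*=r(B_*)$ and $\Theta_*=\Theta(B_*)$. Then $r_*\Theta_*^2\le4/A^2$, so $B_*$ is small. It is close to $K$, since $f$ is smooth elsewhere. We may thus assume that $r_*\Theta_*^2\le1/k$ and that $f$ is conformal and harmonic on $kB_*\setminus K$.

Change the coordinate affinely so that $B_*$ becomes $\D$. Translate and scale $f$ to a map $f_k$ for which both $\osc(f_k,\D)$ and the mean of $|f_k|$ on $\D$ equal $1$. Put
\[
a_j=\frac{\sqrt{r_j}}{r_*\Theta_*},\qquad m_k(B)=\Bigl(\sum_{D_j\cap B\ne\varnothing}a_j^{1/k}\Bigr)^k .
\]
In the new coordinate $r(D_j)\le a_j^2/k$, and
\begin{gather}
\osc(f_k,B)\le2\sqrt{r(B)}\,\sup_{B'\supset B}\max\{1,m_k(B')/r(B')\}\quad\text{for all } B,\label{eq:b1}\\
m_k(B)\le r(B)\quad\text{if } B\supset\D.\label{eq:b2}
\end{gather}
In particular, $m_k(B)\le t+2r(B)$ whenever $B$ meets $t\D$ and $t\ge1$. Summing \eqref{eq:b1} over dyadic scales, we find that, uniformly in $k$ and for each fixed $x$, the mean of $|f_k|$ is
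\begin{equation}\label{eq:growth}
O(\sqrt t)\ \text{ on } t\D\ \ (t\ge1),\qquad O(1/\sqrt r)\ \text{ on } D(x,r)\ \ (r\le1).
\end{equation}
Also, the discs $D_j$ which meet a fixed bounded set have radii tending uniformly to $0$, and they satisfy $r(D_j)\le a_j$ for large $k$.

By \eqref{eq:b2}, the measure $\sum a_j^{1/k}\delta_{z_j}$ has mass at most $t^{1/k}$ on $t\D$. Along a subsequence these measures converge vaguely to a measure $\mu$ of total mass at most $1$. So there is a point $x_0$ such that $\mu(\{x\})<1$ for all $x\ne x_0$. Fix such an $x$. There are a disc $B_0$ centred at $x$ and a number $\kappa<1$ such that, for large $k$,
\[
\sum_{D_j\cap4B_0\ne\varnothing}a_j^{1/k}\le\kappa .
\]

Call a disc $B\subset4B_0$ \emph{heavy} if $m_k(B)\ge r(B)$. For large $k$, every $D_j$ meeting $B_0$ is heavy. Choose a heavy disc $B_1'$ maximizing $m_k$, and discard all heavy discs that meet some $D_j$ which meets $B_1'$. Repeat with the remaining heavy discs. This ends after finitely many steps. The numbers $\rho_i=m_k(B_i')$ satisfy $\sum\rho_i^{1/k}\le\kappa$, so
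\[
\sum_i\sqrt{\rho_i}\le\kappa^{k/2}\to0 .
\]
Each heavy disc lies in one of the discs $B_i$ of radius $5\rho_i$ concentric with $B_i'$. Keep only those $B_i$ which meet $B_0$ and are maximal under inclusion. They cover $K\cap B_0$. By maximality, a disc $B'\supset2B_i$ is not heavy. If $r(B')\le r(B_0)$, then $B'\subset4B_0$ and so $m_k(B')<r(B')$. For larger $B'$, the ratio $m_k(B')/r(B')$ is bounded in terms of $B_0$ by \eqref{eq:b2}. Hence $\osc(f_k,2B_i)=O(\sqrt{\rho_i})$ by \eqref{eq:b1}.

By \eqref{eq:loc}, $f_k$ differs on $B_0$ from a harmonic map by a term which tends to $0$ in $L^1$ and whose gradient, outside a set of area tending to $0$, does the same. In view of \eqref{eq:growth}, a subsequence of $f_k$ therefore converges in $L^1_{\rm loc}(\C\setminus\{x_0\})$ to a harmonic map $F$ with $\di F\cdot\di F=0$. By \eqref{eq:growth} again, the convergence holds in $L^1_{\rm loc}(\C)$, and
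\[
|F(z)|=O\bigl(|z-x_0|^{1/2}+|z-x_0|^{-1/2}\bigr).
\]
Thus $F=c+a\log|z-x_0|$ with $a,c\in\R^n$. Conformality gives $a\cdot a=0$, so $F$ is constant. This contradicts $\osc(f_k,\D)=1$.
\end{proof}

\end{document}
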